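\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Pr}{\mathrm{Pr}}

\begin{document}

\title{\large\bf Artificial compressibility at the Hopf point of doubly diffusive convection: a short proof of the uniform linear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The artificial compressible system for doubly diffusive convection is linearized at the onset of oscillatory convection. Hsia, Kagei, Nishida and Teramoto described the spectrum of the resulting operator on time periodic functions, with estimates uniform in the artificial Mach number. A short, self-contained proof of their results is given, based on one inequality for matrices of size at most five. An auxiliary estimate in their statement is shown to be false as printed, and a corrected version is proved.
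\end{abstract}

\section{Introduction}

The subject of this paper is the linearization at the motionless state of the system
\begin{align}
\ep^2\partial_t\phi+\dv\bw&=0,\label{1.1}\\
\partial_t\bw-\Pr\Delta\bw+\Pr\nabla\phi-\Pr\R_1\theta\be_2+\Pr\R_2\psi\be_2+\bw\cdot\nabla\bw&=0,\\
\partial_t\theta-\Delta\theta-\R_1w^2+\bw\cdot\nabla\theta&=0,\\
\partial_t\psi-d\Delta\psi-\R_2w^2+\bw\cdot\nabla\psi&=0.\label{1.4}
\end{align}
Here $\phi$, $\bw=(w^1,w^2)$, $\theta$ and $\psi$ are perturbations of pressure, velocity, temperature and salinity, and $\be_2=(0,1)$. The positive constants $\R_1^2$ and $\R_2^2$ are Rayleigh numbers, $\Pr$ is the Prandtl number, $d$ the Lewis number and $\ep$ the artificial Mach number. The fluid occupies $\Omega=(\mathbb R/\frac{2\pi}{\alpha}\mathbb Z)\times(0,1)$, and
\begin{equation}\label{1.5}
\partial_{x_2}w^1=w^2=\theta=\psi=0\quad\text{on }\{x_2=0,1\}.
\end{equation}

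Let us recall what is known. For $\ep=0$ the system is incompressible, and Bona, Hsia, Ma and Wang \cite{BHMW} found parameters for which the motionless state loses stability through a Hopf bifurcation. The relaxation \eqref{1.1} of the incompressibility constraint is due to Chorin \cite{Chorin} and Temam \cite{Temam}. Its effect on the stability of stationary flows was analyzed in \cite{KN,KNT,Teramoto}. Hsia, Kagei, Nishida and Teramoto treated the Hopf case, the linear theory in \cite{I} and the nonlinear theory in \cite{II}. The main result of \cite{I} locates the spectrum of the time periodic linearized operator near the imaginary axis and bounds its inverse on the range uniformly as $\ep\to0$.

The proof in \cite{I}, the only one we know, starts from five weighted energy inequalities and the regularity theory of the Stokes system. It obtains uniform decay of the semigroup from a contour integral and two resolvent estimates, and then solves the periodic problem through the period map. For the resolvent estimates and the perturbation of the critical eigenvalues, it refers to the methods of \cite{KN,KNT,KT}.

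We work instead with one Fourier mode at a time. Let $r$ be the wave number and $\mu$ the spectral parameter. There are three observations.
\begin{enumerate}
\item The pressure is controlled by the momentum equation if $\ep|\mu|\le r$, and by \eqref{1.1} if $\ep|\mu|\ge r$.
\item The only destabilizing term in the basic energy identity contains $\theta$. By the temperature equation it is negligible when $|\mu+r^2|$ is large.
\item What remains is a compact set of pairs $(r,\mu)$. There the resolvent equation is a matrix equation which is polynomial in $\ep^2$, so the limit $\ep\to0$ is regular.
\end{enumerate}
Together these give the resolvent bound \eqref{key} below. Parseval's identity then solves the periodic problem, for all nearby periods at once. No higher order energy functional, Stokes estimate or analysis of the acoustic eigenvalues is needed. Apart from textbook facts, we use only the incompressible result of \cite{BHMW}, which is also the standing assumption of \cite{I}. The method does depend on the boundary condition \eqref{1.5}.

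One assertion of \cite{I} cannot be proved as printed. Next to the main uniform estimate, \cite[Theorem 4.2 (iv), Lemma 4.3]{I} states a second inequality, and this one fails on a critical eigenfunction. We give the counterexample in Remark \ref{rem} and prove the inequality with a missing term of finite rank restored.

Several ingredients are borrowed. Normal modes for stress-free boundaries are classical \cite{Chandra}. Treating bounded and large $\mu$ separately follows \cite{KN,KNT,KT}, and the temperature equation is already used to gain decay in $\im\mu$ in \cite[Section 5]{I}. Fourier series in time are a standard tool for periodic problems \cite{AB}. The cutoff argument in Lemma \ref{lem3} is the proof of the Gearhart--Pr\"uss theorem found in \cite{HS,Wei}.

Section 2 fixes the notation, and Section 3 recalls the incompressible problem. The results are stated in Section 4 and proved in Section 5.

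\section{Preliminaries}

Functions are complex valued. We write $u=(\phi,\bu)$ with $\bu=(\bw,\theta,\psi)$, and $F=(f,\bF)$ for data. Starting from the inner product of $L^2(\Omega)$, we set
\[
(\bu_1,\bu_2)=\Pr^{-1}(\bw_1,\bw_2)+(\theta_1,\theta_2)+(\psi_1,\psi_2),\qquad
(u_1,u_2)_\ep=\ep^2(\phi_1,\phi_2)+(\bu_1,\bu_2),
\]
with norms $\|\bu\|$ and $\|u\|_\ep$. Throughout, $0<\ep\le1$.

Let $H$ consist of the square integrable $u$ such that $w^1$ is odd in $x_1$, the other components are even in $x_1$, and $\int_\Omega\phi\,dx=0$. Put
\begin{align*}
X&=\{u\in H;\ \phi\in H^1\},\\
X^1&=\{u\in X;\ \bu\in H^1,\ w^2=\theta=\psi=0\text{ on }\partial\Omega\},\\
Y&=\{u\in X;\ \bu\in H^2,\ \eqref{1.5}\text{ holds}\}.
\end{align*}
For $\xi=(\alpha j,\pi k)\ne0$ with integers $j,k\ge0$, let $E_\xi$ be the space of all $u$ of the form
\begin{gather*}
\phi=c_0\cos\xi_1x_1\cos\xi_2x_2,\qquad w^1=c_1\sin\xi_1x_1\cos\xi_2x_2,\\
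(w^2,\theta,\psi)=(c_2,c_3,c_4)\cos\xi_1x_1\sin\xi_2x_2 .
\end{gather*}
Reflection in $x_2$ shows that each of $H$, $X$, $X^1$, $Y$ is the Hilbert sum of the $E_\xi$. We write $u=\sum u_\xi$ and $\|\bu\|_{-1}^2=\sum|\xi|^{-2}\|\bu_\xi\|^2$. We use the weighted norms
\begin{align*}
\|u\|_{\ep,X}^2&=\|u\|_\ep^2+\ep^4\|\partial_x\phi\|^2,&
\|u\|_{\ep,X^1}^2&=\|u\|_\ep^2+\ep^2\|\partial_xu\|_\ep^2,\\
\|u\|_{\ep,Y}^2&=\|\partial_xu\|_\ep^2+\ep^2\|\partial_x^2\bu\|^2,&
N(F)^2&=\ep^2\|f\|^2+\ep^6\|\partial_xf\|^2+\ep^2\|\bF\|^2.
\end{align*}
The $E_\xi$ are orthogonal for all of them, and $\ep\|F\|_{\ep,X}\le N(F)$.

When working in $E_\xi$ we abbreviate
\[
r=|\xi|\ge\min\{\alpha,\pi\},\qquad m=(1+\ep^2r^2)^{1/2},\qquad\text{so that}\quad \max\{1,\ep r\}\le m\le Cr.
\]
On $E_\xi$ we have $-\Delta=r^2$, $\|\nabla\phi\|=r\|\phi\|$, $\|\dv\bw\|\le r\|\bw\|$, $\|u\|_{\ep,X^1}=m\|u\|_\ep$ and
\[
\|u\|_{\ep,X}^2=m^2\ep^2\|\phi\|^2+\|\bu\|^2,\qquad
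\|u\|_{\ep,Y}^2=r^2\bigl(\ep^2\|\phi\|^2+m^2\|\bu\|^2\bigr).
\]
Consequently, for $u,F\in E_\xi$,
\begin{equation}\label{dual}
rm\,|(F,u)_\ep|\le\|F\|_{\ep,X}\|u\|_{\ep,Y},\qquad
\|u\|_{\ep,X}\le m\|u\|_\ep\le \frac mr\|u\|_{\ep,Y}\le C\|u\|_{\ep,Y}.
\end{equation}

Let $T=2\pi/a$, where $a$ is the frequency in Proposition \ref{prop}, and let $\mathbb T=\mathbb R/T\mathbb Z$. The spaces $\mathcal X=L^2(\mathbb T;X)$ and $\mathcal Y=L^2(\mathbb T;Y)\cap H^1(\mathbb T;X)\subset C(\mathbb T;X^1)$ carry the norms of \cite{I}:
\begin{align*}
\|F\|_{\ep,\mathcal X}^2&=\int_0^T\bigl(\|\bF\|_{-1}^2+N(F)^2\bigr)dt,\\
\|u\|_{\ep,\mathcal Y}^2&=\sup_t\|u\|_{\ep,X^1}^2+\int_0^T\bigl(\|u\|_{\ep,Y}^2+\ep^2\|\partial_tu\|_{\ep,X}^2\bigr)dt.
\end{align*}
Unless stated otherwise, constants $C$ are independent of $\ep$, of the mode, and of the parameters $\mu$, $\lambda$, $\omega$ introduced below.

\section{The linearized operator of the incompressible system}

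We write $\R$ for $\R_1$. Linearizing \eqref{1.1}--\eqref{1.4} gives $\partial_tu+L^\ep_\R u=0$, where the operator $L^\ep_\R$ on $X$ has domain $Y$ and
\[
L^\ep_\R u=\begin{pmatrix}
\ep^{-2}\dv\bw\\
\Pr(\nabla\phi-\Delta\bw-\R\theta\be_2+\R_2\psi\be_2)\\
-\Delta\theta-\R w^2\\
-d\Delta\psi-\R_2w^2
\end{pmatrix}.
\]
It leaves every $E_\xi$ invariant. Its formal adjoint for $(\cdot,\cdot)_\ep$ is denoted by $L^{\ep*}_\R$.

Let $S_\xi=\{\bu;\ (0,\bu)\in E_\xi,\ \dv\bw=0\}$. The incompressible operator $\mathbb L_\R$ acts in the orthogonal sum of the $S_\xi$ and leaves each of them invariant. It sends $\bu$ to the Helmholtz projection of the last three rows of $L^\ep_\R(0,\bu)$. Put $\boldsymbol K\bu=-(\Pr\,\theta\be_2,w^2,0)$. The result of \cite{BHMW}, in the form in which \cite{I} uses it, is as follows.

\begin{prop}[\cite{BHMW}]\label{prop}
For $\Pr>1$, $0<d<1$ and $\R_2$ in a suitable interval, there are $\R_c,a,\Lambda_0>0$ with these properties. The spectrum of $-\mathbb L_{\R_c}$ in $\{\re\mu\ge-\Lambda_0\}$ consists of the algebraically simple eigenvalues $\pm ia$. Their continuations $\lambda_\pm(\eta)$ to $\R=\R_c+\eta$ satisfy
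\[
\re\lambda_+'(0)=-\re(\boldsymbol K\bu_+,\bu_+^*)>0.
\]
Here $\bu_\pm$ and $\bu_\pm^*$ are eigenfunctions and adjoint eigenfunctions, normalized by $(\bu_\pm,\bu_\pm^*)=1$, $\bu_-=\overline{\bu_+}$ and $\bu_-^*=\overline{\bu_+^*}$.
\end{prop}

From now on $\alpha,\Pr,d,\R_2$ are fixed so that these conclusions hold, and $|\R-\R_c|\le1$.

Let $M_\delta(\phi,\bu)=(\delta\phi,\bu)$. The operator $\mathcal L_\R=M_{\ep^2}L^\ep_\R$ does not depend on $\ep$. We define
\[
A_\xi(\mu,\delta,\R)=(\mu M_\delta+\mathcal L_\R)|_{E_\xi},\qquad D_\xi=\det A_\xi .
\]
Then $D_\xi$ is a real polynomial in $(\mu,\delta,\R)$, and in $E_\xi$
\begin{equation}\label{pencil}
(\mu+L^\ep_\R)u=F\iff A_\xi(\mu,\ep^2,\R)u=(\ep^2f,\bF).
\end{equation}
With $\varphi=\cos\xi_1x_1\cos\xi_2x_2$, take the basis of $E_\xi$ formed by $(\varphi,0,0,0)$, $(0,\nabla\varphi,0,0)$ and a basis of $S_\xi$. For $\delta=0$, the only nonzero entry in the first row of $A_\xi$ is $-r^2$, in the second place. The only nonzero entry in the first column is $\Pr$, also in the second place. Expanding along both gives
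\begin{equation}\label{det}
D_\xi(\mu,0,\R)=\Pr\,r^2\det\bigl((\mu+\mathbb L_\R)|_{S_\xi}\bigr).
\end{equation}
Hence exactly one of the polynomials $D_\xi(\cdot,0,\R_c)$, say the one with $\xi=\xi_c$, has zeros in $\{\re\mu\ge-\Lambda_0\}$. These zeros are $\pm ia$, and they are simple.

Attaching the pressures to $\bu_\pm$ and $\bu_\pm^*$, we obtain $u_\pm,u_\pm^*\in E_{\xi_c}$. They lie in the kernels of $A_{\xi_c}(\pm ia,0,\R_c)$ and of its adjoint for $(\cdot,\cdot)_1$, respectively. We set $P^0_\pm u=(\bu,\bu_\pm^*)u_\pm$.

\section{Main results}

Theorems \ref{thm1} and \ref{thm2} and Lemma \ref{lemw} correspond to the statements with the same numbers in \cite{I}. Part (iii) of the first theorem is the decay estimate of \cite[Section 5]{I}.

\begin{thm}\label{thm1}
There are $\kappa\in(0,1]$ and $\ep_1,\eta_1>0$, and for $0<\ep\le\ep_1$ a number $\R_c^\ep=\R_c+O(\ep^2)$, such that the following hold.

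{\rm(i)} For $|\eta|\le\eta_1$, the spectrum of $-L^\ep_{\R_c^\ep+\eta}$ in $\{\re\mu\ge-\kappa\}$ consists of two complex conjugate simple eigenvalues $\lambda^\ep_\pm(\eta)=\lambda_\pm(\eta)+O(\ep^2)$. Moreover $\lambda_+^\ep(0)=ia^\ep$ with real $a^\ep=a+O(\ep^2)$, and
\[
\partial_\eta\re\lambda_+^\ep(0)=-\re(\boldsymbol K\bu_+,\bu_+^*)+O(\ep^2)>0.
\]

{\rm(ii)} Let $L=L^\ep_{\R_c^\ep}$. The eigenprojections of $-L$ for $\pm ia^\ep$ are $P_\pm u=(u,u_\pm^{\ep*})_\ep u_\pm^\ep$. Here $u_\pm^\ep$ and $u_\pm^{\ep*}$ are eigenfunctions and adjoint eigenfunctions with $u_-^\ep=\overline{u_+^\ep}$, $u_-^{\ep*}=\overline{u_+^{\ep*}}$ and $(u_j^\ep,u_l^{\ep*})_\ep=\delta_{jl}$. For all $k\ge0$ and $1\le p\le2$,
\begin{gather*}
\|u_\pm^\ep-u_\pm\|_{H^k}+\|u_\pm^{\ep*}-u_\pm^*\|_{H^k}\le C_k\ep^2,\\
\|P_\pm u\|_{H^k}\le C_k\|u\|_{L^p},\qquad \|(P_\pm-P_\pm^0)u\|_{H^k}\le C_k\ep^2\|u\|_{L^p}.
\end{gather*}

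{\rm(iii)} The semigroup $e^{-tL}$ is analytic on $X$ and strongly continuous on $H$ and $X^1$. With $Q=I-P_+-P_-$,
\[
\|e^{-tL}Qu\|_{\ep,X^1}\le Ce^{-\kappa t}\|u\|_{\ep,X^1}\qquad(t\ge0),
\]
and the same bound holds in the norm $\|\cdot\|_\ep$.
\end{thm}

Put $\beta=a^\ep/a$. We take $\ep_1$ so small that $\frac12\le\beta(1+\omega)\le2$ for $|\omega|\le\frac14$. Define operators on $\mathcal X$, with domain $\mathcal Y$, by
\[
B(\omega)=\beta(1+\omega)\partial_t+L,\qquad B=B(0).
\]
We also set $z_\pm=e^{\pm iat}u_\pm^\ep$ and
\[
[F]_\pm=\frac1T\int_0^Te^{\mp ias}(F(s),u_\pm^{\ep*})_\ep\,ds,\qquad
\mathcal PF=[F]_+z_++[F]_-z_-,\qquad \mathcal Q=I-\mathcal P.
\]
For $\re\lambda>-\kappa$ let
\[
V_\lambda(t)=e^{-t(\lambda+L)/\beta},\quad
W_\lambda(t)=\frac1\beta\int_0^tV_\lambda(t-s)F(s)\,ds,\quad
G_\lambda=\sum_{n\ge0}V_\lambda(nT)Q,
\]
the integral being taken in $H$. By Theorem \ref{thm1} (iii), the series converges in operator norm on $H$ and on $X^1$. Its sum inverts $I-V_\lambda(T)$ on the range of $Q$ and has norm at most $C(1-e^{-2\pi(\re\lambda+\kappa)/a^\ep})^{-1}$.

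\begin{thm}\label{thm2}
Let $0<\ep\le\ep_1$.

{\rm(i)} The spectrum of $-B$ in $\{\re\lambda>-\kappa\}$ is $ia^\ep\mathbb Z$. Each $ika^\ep$ is a semisimple eigenvalue of $-B$, with eigenspace spanned by $e^{i(1-k)at}u_+^\ep$ and $e^{-i(1+k)at}u_-^\ep$.

{\rm(ii)} If $\re\lambda>-\kappa$, $\lambda\notin ia^\ep\mathbb Z$ and $F\in\mathcal X$, then $u=(\lambda+B)^{-1}F$ is given for $0\le t\le T$ by
\begin{equation}\label{form1}
u(t)=e^{-\lambda t/\beta}(c_+z_++c_-z_-)+V_\lambda(t)G_\lambda W_\lambda(T)+W_\lambda(t),
\end{equation}
where
\[
c_\pm=\frac{2\pi}{a^\ep(1-e^{-2\pi\lambda/a^\ep})}\bigl[e^{-\lambda(T-s)/\beta}F(s)\bigr]_\pm .
\]
It satisfies
\begin{equation}\label{est1}
\|u\|_{\ep,\mathcal Y}\le C(1+\ep|\im\lambda|)\bigl(|c_+|+|c_-|+\|F\|_{\ep,\mathcal X}\bigr).
\end{equation}

{\rm(iii)} We have $\mathcal X=\operatorname{Ker}B\oplus\operatorname{Ran}B$, where $\operatorname{Ker}B=\operatorname{span}\{z_+,z_-\}$ and $\operatorname{Ran}B=\mathcal{QX}$. The eigenprojection for the eigenvalue $0$ is $\mathcal P$.

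{\rm(iv)} The equation $Bu=F$ has a solution in $\mathcal Y$ if and only if $[F]_+=[F]_-=0$. In that case there is exactly one solution in $\mathcal{QY}$, namely
\begin{equation}\label{form2}
u(t)=\beta^{-1}\mathcal P(sF(s))+V_0(t)G_0W_0(T)+W_0(t),
\end{equation}
and it satisfies \eqref{est2} and \eqref{est3} below.
\end{thm}

For the nonlinear problem, the estimates must also be uniform under changes of the period.

\begin{lem}\label{lemw}
Let $0<\ep\le\ep_1$ and $|\omega|\le\frac14$. For each $F\in\mathcal{QX}$ there is exactly one $u\in\mathcal{QY}$ with $B(\omega)u=F$, and
\begin{equation}\label{est2}
\|u\|_{\ep,\mathcal Y}\le C\|F\|_{\ep,\mathcal X}.
\end{equation}
Furthermore,
\begin{equation}\label{est3}
\|u\|_{\ep,\mathcal Y}^2\le C\int_0^T\bigl(N(F)^2+|\re(\bF,\bu)|+\|\Pi\bF\|^2\bigr)dt,
\end{equation}
where $\Pi$ is the projection onto a finite set of modes $\xi$ which is independent of $\ep$ and $\omega$. In particular, $\|\Pi\bF\|\le C\|\bF\|_{L^1}$.
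\end{lem}

\begin{rem}\label{rem}
(a) In \cite{I}, \eqref{est3} is stated without $\|\Pi\bF\|^2$. In that form it is false, even for real functions. Take the time independent function $u=\re(e^{i\vartheta}u_+^\ep)$, with $\vartheta$ chosen to maximize $\|\bu\|$. Then
\[
F=B(\omega)u=Lu=-a^\ep\partial_\vartheta u,\qquad
(\bF,\bu)=-\tfrac12a^\ep\partial_\vartheta\|\bu\|^2=0 .
\]
Being independent of $t$, both $u$ and $F$ lie in the range of $\mathcal Q$. We have $N(F)=O(\ep)$, whereas $\|u\|_{\ep,\mathcal Y}^2\ge\frac12\|\bu_+^\ep\|^2\to\frac12\|\bu_+\|^2>0$.

(b) The dependence of the constant in \eqref{est1} on $\lambda$ is left unspecified in \cite{I}. Some dependence is unavoidable. If $0\ne F_0\in QX$, $F=e^{inat}F_0$ and $\lambda=1-ina^\ep$, then $c_\pm=0$ and $u=e^{inat}(1+L)^{-1}F_0$, whose time derivative is unbounded as $n\to\infty$.

(c) The half-plane in \cite{I} is written $\re\lambda>-\beta\kappa_1$, where $\kappa_1$ is a uniform decay rate for $V_0(t)Q$. One may take $\kappa_1=\kappa/2$.
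\end{rem}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and Lemma \ref{lemw}}

In $\re(L^\ep_\R u,u)_\ep$ the two pressure terms cancel, and so do the two terms containing $\R_2$. Since $d<1<\Pr$, we have for $u\in E_\xi$
\begin{equation}\label{energy}
\begin{split}
\re(L^\ep_\R u,u)_\ep&=r^2\bigl(\|\bw\|^2+\|\theta\|^2+d\|\psi\|^2\bigr)-2\R\re(w^2,\theta)\\
&\ge dr^2\|\bu\|^2-C\|\bu\|\,\|\theta\|.
\end{split}
\end{equation}
We first show that the resolvent estimates reduce to an estimate of $\bu$.

\begin{lem}\label{lem1}
If $\mu\in\mathbb C$, $u\in E_\xi$ and $(\mu+L^\ep_\R)u=F$, then
\[
\|u\|_{\ep,Y}+\ep|\mu|\,\|u\|_{\ep,X}\le C\bigl(rm\|\bu\|+\ep\|F\|_{\ep,X}\bigr).
\]
\end{lem}

\begin{proof}
Let $h=rm\|\bu\|+\ep\|F\|_{\ep,X}$. Multiply the first row of the equation by $m\ep^2$ and the other rows by $\ep$. Since $\ep r^2\le rm$, we get
\[
m\ep^2|\mu|\,\|\phi\|\le Ch,\qquad \bigl\|\ep\mu\bu+\ep(\Pr\nabla\phi,0,0)\bigr\|\le Ch.
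\]
It remains to bound $\ep|\mu|\,\|\bu\|$ and $\ep r\|\phi\|$ by $Ch$, and by the second inequality it suffices to bound one of them. If $\ep|\mu|\le r$, then $\ep|\mu|\,\|\bu\|\le h$. If $\ep|\mu|\ge r$, then $\ep r\|\phi\|\le\ep^2|\mu|\,\|\phi\|\le Ch$.
\end{proof}

\begin{lem}\label{lem2}
There are $\kappa_0\in(0,1]$ and $\Lambda>0$ such that, if $\re\mu\ge-\kappa_0$ and $|\mu+r^2|\ge\Lambda$, then $\mu+L^\ep_\R$ is invertible on $E_\xi$ and $u=(\mu+L^\ep_\R)^{-1}F$ satisfies
\begin{equation}\label{key}
r^2\|\bu\|\le C\|F\|_{\ep,X}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $(\mu+L^\ep_\R)u=F$, and put $p=r\|\bu\|$ and $q=r^{-1}\|F\|_{\ep,X}$. Lemma \ref{lem1} gives $\|u\|_{\ep,Y}\le Cm(p+q)$. By \eqref{dual} and $m\le Cr$,
\[
\|u\|_\ep\le C(p+q),\qquad |(F,u)_\ep|\le Cq(p+q).
\]
The temperature equation gives $|\mu+r^2|\,\|\theta\|\le C(\|\bu\|+\|\bF\|)$, whence $\|\bu\|\,\|\theta\|\le C\Lambda^{-1}p(p+q)$. Now take the inner product of the equation with $u$ and use \eqref{energy}:
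\[
dp^2\le\kappa_0\|u\|_\ep^2+C\|\bu\|\,\|\theta\|+|(F,u)_\ep|
\le C(\kappa_0+\Lambda^{-1})(p+q)^2+Cq(p+q).
\]
Here $C$ does not depend on $\kappa_0$ or $\Lambda$. For small $\kappa_0$ and large $\Lambda$ we conclude that $p\le Cq$, which is \eqref{key}. If $F=0$, then $p=0$ and hence $u=0$. As $E_\xi$ is finite dimensional, this proves invertibility.
\end{proof}

Whenever \eqref{key} holds, Lemma \ref{lem1} upgrades it to
\begin{equation}\label{full}
\|u\|_{\ep,Y}+\ep|\mu|\,\|u\|_{\ep,X}\le C\|F\|_{\ep,X}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm(i), (ii)}]
Let $\kappa=\min\{\kappa_0,\Lambda_0\}$, and let $U_\pm$ be the open discs with centres $\pm ia$ and radius $\frac12\min\{a,\kappa\}$. Call a pair $(\xi,\mu)$ \emph{exceptional} if $\xi=\xi_c$ and $\mu\in U_+\cup U_-$.

The nonexceptional pairs with $\re\mu\ge-\kappa$ and $|\mu+r^2|\le\Lambda$ form a compact set, since they satisfy $r^2\le\Lambda+1$ and $|\mu|\le2\Lambda+1$. On this set $D_\xi(\mu,0,\R_c)\ne0$. By continuity, $A_\xi(\mu,\delta,\R)^{-1}$ exists and is uniformly bounded there for $(\delta,\R)$ near $(0,\R_c)$. In view of \eqref{pencil} and Lemma \ref{lem2}, we obtain the following for $(\ep^2,\R)$ near $(0,\R_c)$:
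\begin{equation}\label{all}
\begin{gathered}
\mu+L^\ep_\R\text{ is invertible on }E_\xi\text{, and \eqref{key}, \eqref{full} hold,}\\
\text{for all nonexceptional }(\xi,\mu)\text{ with }\re\mu\ge-\kappa.
\end{gathered}
\end{equation}

By Rouch\'e's theorem and the implicit function theorem, $D_{\xi_c}(\cdot,\delta,\R)$ has exactly one zero $\zeta_\pm(\delta,\R)$ in $U_\pm$, for $(\delta,\R)$ near $(0,\R_c)$. This zero is simple and smooth in $(\delta,\R)$, and $\zeta_-=\overline{\zeta_+}$. Summing \eqref{full} over $\xi\ne\xi_c$, we see that the spectrum of $-L^\ep_\R$ in $\{\re\mu\ge-\kappa\}$ consists of the simple eigenvalues $\zeta_\pm(\ep^2,\R)$.

By \eqref{det}, $\zeta_\pm(0,\R_c+\eta)=\lambda_\pm(\eta)$. Since $\re\lambda_+'(0)>0$, the equation $\re\zeta_+(\delta,\R)=0$ has a smooth solution $\R(\delta)$ with $\R(0)=\R_c$. Set $\R_c^\ep=\R(\ep^2)$ and $\lambda^\ep_\pm(\eta)=\zeta_\pm(\ep^2,\R_c^\ep+\eta)$. Smoothness in $\delta$ gives (i).

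Next let $A(\delta)$ be the matrix $A_{\xi_c}$ at $(\zeta_+(\delta,\R(\delta)),\delta,\R(\delta))$. Its adjugate is nonzero, because
\[
\operatorname{tr}\bigl(M_\delta\operatorname{adj}A(\delta)\bigr)=\partial_\mu D_{\xi_c}\ne0 .
\]
So $A(\delta)$ and its adjoint have one dimensional kernels, spanned by columns of their adjugates. We may thus choose kernel vectors which are smooth in $\delta$ and equal $u_+$ and $u_+^*$ at $\delta=0$. For $\delta=\ep^2$, call them $u_+^\ep$ and $u_+^{\ep*}$. They are eigenfunctions of $L^\ep_{\R_c^\ep}$ and $L^{\ep*}_{\R_c^\ep}$. As $(M_0u_+,u_+^*)_1=1$, we can rescale them smoothly so that $(u_+^\ep,u_+^{\ep*})_\ep=1$.

Complex conjugation gives $u_-^\ep$ and $u_-^{\ep*}$. Biorthogonality and the formula for $P_\pm$ follow because the two eigenvalues are distinct and simple. The estimates in (ii) hold because all these vectors lie in the fixed finite dimensional space $E_{\xi_c}$ of smooth functions and depend smoothly on $\ep^2$.
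\end{proof}

From now on $L=L^\ep_{\R_c^\ep}$. The projections $P_\pm$ vanish on $E_\xi$ for $\xi\ne\xi_c$, and $|(F,u_\pm^{\ep*})_\ep|\le C\|F_{\xi_c}\|_\ep$. In particular $P_\pm$ and $Q$ are uniformly bounded for $\|\cdot\|_\ep$ and $\|\cdot\|_{\ep,X}$.

\begin{lem}\label{lem3}
For all $\xi$ and $\re\mu\ge-\kappa$, the operator $\mu+L$ is invertible on $QE_\xi$, and \eqref{key}, \eqref{full} hold for $F\in QE_\xi$. Moreover, Theorem {\rm\ref{thm1} (iii)} holds.
\end{lem}

\begin{proof}
By \eqref{all}, only exceptional pairs need attention. On $QE_{\xi_c}$ the operator $-L$ has no eigenvalue in $\overline{U_\pm}$, so $u=(\mu+L)^{-1}F$ is holomorphic there. Since \eqref{key} holds on $\partial U_\pm$, it holds in $U_\pm$ by the maximum principle, and \eqref{full} follows.

By \eqref{energy}, $\|e^{-tL}u\|_\ep\le e^{Ct}\|u\|_\ep$ on each $E_\xi$. Hence these matrix exponentials define a strongly continuous semigroup on $H$ and on $X^1$. It is analytic on $X$ by \eqref{full} for $\re\mu\ge1$.

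For the decay it suffices to consider one mode and the norm $\|\cdot\|_\ep$, because $\|\cdot\|_{\ep,X^1}=m\|\cdot\|_\ep$ on $E_\xi$. By \eqref{dual} and \eqref{full},
\[
\|(\mu+L)^{-1}F\|_\ep\le Cr^{-1}\|F\|_{\ep,X}\le C\|F\|_\ep\qquad(\re\mu=-\kappa,\ F\in QE_\xi).
\]
Let $u\in E_\xi$ and $v(t)=e^{\kappa t}e^{-tL}Qu$. This function decays exponentially, since the eigenvalues of the matrix $-L|_{QE_\xi}$ lie in $\{\re\mu<-\kappa\}$. Let $\chi(t)=\min\{t,1\}$ for $t\ge0$, and extend $\chi v$ by zero to $t<0$. Then $(\partial_t-\kappa+L)(\chi v)=\chi'v$, and Plancherel's theorem gives
\[
\int_1^\infty\|v\|_\ep^2\,dt\le C\int_0^1\|v\|_\ep^2\,dt\le C\|u\|_\ep^2 .
\]
Finally, $\|v(t)\|_\ep\le C\|v(s)\|_\ep$ for $0\le t-s\le2$. This bounds $v(t)$ for $t\le2$. For $t\ge2$, square it and integrate over $s\in(t-1,t)$.
\end{proof}

We turn to time periodic functions, expanded as $u=\sum_{n\in\mathbb Z}e^{inat}\hat u_n$. The equation $(\lambda+B(\omega))u=F$ reads
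\begin{equation}\label{modes}
(\mu_n+L)\hat u_n=\hat F_n,\qquad \mu_n=\lambda+ina^\ep(1+\omega).
\end{equation}

\begin{lem}\label{lem4}
Let $\re\lambda\ge-1$, $|\omega|\le\frac14$, $u\in\mathcal Y$ and $(\lambda+B(\omega))u=F$. Then $\|u\|_{\ep,\mathcal Y}^2\le C(1+\ep|\im\lambda|)^2J$, where
\[
J=\int_0^T\bigl(\|\partial_x\bu\|^2+\ep^2\|\partial_x^2\bu\|^2+N(F)^2+|\re(\bF,\bu)|\bigr)dt.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem1} to each mode of \eqref{modes}, square and sum. This gives
\[
\int_0^T\|u\|_{\ep,Y}^2\,dt+\sum_n\ep^2|\mu_n|^2\|\hat u_n\|_{\ep,X}^2\le CJ .
\]
Since $|n|\le C(|\mu_n|+|\im\lambda|)$ and $\|u\|_{\ep,X}\le C\|u\|_{\ep,Y}$, the integral part of $\|u\|_{\ep,\mathcal Y}^2$ is bounded as claimed.

With $b=\beta(1+\omega)$, \eqref{energy} gives
\begin{equation}\label{ode}
\frac b2\frac d{dt}\|u_\xi\|_\ep^2+dr^2\|\bu_\xi\|^2\le\re(F_\xi,u_\xi)_\ep+C\|\bu_\xi\|^2-\re\lambda\,\|u_\xi\|_\ep^2.
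\end{equation}
Multiply by $m^2=1+\ep^2r^2$ and sum over $\xi$. Using $\ep^2r^2\le\ep rm$ and \eqref{dual}, we find
\[
\frac b2\frac d{dt}\|u\|_{\ep,X^1}^2\le|\re(\bF,\bu)|+CN(F)\|u\|_{\ep,Y}+C\|u\|_{\ep,Y}^2 .
\]
The right side has integral at most $CJ$ over a period, and so has $\|u\|_{\ep,X^1}^2$. Integrating from $s$ to $t$ and averaging over $s\in(t-T,t)$ gives $\|u(t)\|_{\ep,X^1}^2\le CJ$.
\end{proof}

For $\re\lambda>-\kappa$, \eqref{modes} splits into
\begin{equation}\label{split}
Q\hat u_n=(\mu_n+L)^{-1}Q\hat F_n,\qquad (\mu_n\mp ia^\ep)P_\pm\hat u_n=P_\pm\hat F_n .
\end{equation}
By Lemma \ref{lem3}, the first formula always defines coefficients which satisfy
\begin{equation}\label{keyn}
r^2\|\hat\bu_{n,\xi}\|\le C\|\hat F_{n,\xi}\|_{\ep,X}.
\end{equation}
The second does so too, as long as the divisors $\mu_n\mp ia^\ep$ stay away from zero. When \eqref{keyn} holds for the full coefficients, \eqref{full} shows that the Fourier series converges in $\mathcal Y$. Also, since $m\le Cr$, \eqref{keyn} implies
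\begin{equation}\label{cons}
\int_0^T\|\partial_x\bu\|^2dt\le C\|F\|_{\ep,\mathcal X}^2,\qquad
\ep^2\int_0^T\|\partial_x^2\bu\|^2dt\le C\int_0^TN(F)^2dt .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemw}]
Take $\lambda=0$. The conditions $F\in\mathcal{QX}$ and $u\in\mathcal{QY}$ say that $P_\pm\hat F_{\pm1}=0$ and $P_\pm\hat u_{\pm1}=0$. They remove from \eqref{split} the equation with sign $\pm$ and $n=\pm1$. All other divisors satisfy
\[
|\mu_n\mp ia^\ep|=a^\ep|n(1+\omega)\mp1|\ge a^\ep/2 .
\]
So there is a unique solution, and it satisfies \eqref{keyn} and \eqref{cons} uniformly. Since $|(\bF,\bu)|\le\|\bF\|_{-1}\|\partial_x\bu\|$, Lemma \ref{lem4} gives \eqref{est2}.

Let $J_1$ be the integral in \eqref{est3}. Integrate \eqref{ode} over a period and sum over $\xi$. The term $C\|\bu_\xi\|^2$ is absorbed into the left side when $dr^2\ge2C$. Let $\Pi$ project onto the finitely many other modes, and estimate those by \eqref{keyn}. As $\ep^2|(f,\phi)|\le CN(F)\|u\|_{\ep,Y}$, we obtain
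\[
\int_0^T\|\partial_x\bu\|^2dt\le CJ_1+CJ_1^{1/2}\|u\|_{\ep,\mathcal Y}.
\]
By the second inequality in \eqref{cons} and Lemma \ref{lem4}, the same bound holds for $\|u\|_{\ep,\mathcal Y}^2$. This implies \eqref{est3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The operator $B$ commutes with $\mathcal P$ and vanishes on $\mathcal{PX}$. By Lemma \ref{lemw} it maps $\mathcal{QY}$ bijectively onto $\mathcal{QX}$. This proves (iii), the semisimplicity of $0$, and all of (iv) except \eqref{form2}.

If $\re\lambda>-\kappa$ and $\lambda\notin ia^\ep\mathbb Z$, the divisors in \eqref{split} with $\omega=0$ have modulus at least $\operatorname{dist}(\lambda,ia^\ep\mathbb Z)$. Hence $\lambda$ is in the resolvent set of $-B$. The identity $(ika^\ep+B)e^{-ikat}=e^{-ikat}B$ transfers (iii) to each point $ika^\ep$, and (i) follows.

It remains to derive the two formulas and \eqref{est1}. Let $u\in\mathcal Y$ solve $(\lambda+B)u=F$. Duhamel's formula on each $E_\xi$ gives $u(t)=V_\lambda(t)u(0)+W_\lambda(t)$, so periodicity gives $Qu(0)=G_\lambda W_\lambda(T)$. The coefficients $y_\pm=(u,u_\pm^{\ep*})_\ep$ of $P_\pm u$ satisfy
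\begin{equation}\label{y}
e^{\mp iat}y_\pm(t)=e^{-\lambda t/\beta}y_\pm(0)+\frac1\beta\int_0^te^{-\lambda(t-s)/\beta}e^{\mp ias}(F(s),u_\pm^{\ep*})_\ep\,ds .
\end{equation}

If $\lambda\notin ia^\ep\mathbb Z$, the condition $y_\pm(T)=y_\pm(0)$ gives $y_\pm(0)=c_\pm$. This is \eqref{form1}. By \eqref{y}, $\sup_t|y_\pm|\le C(|c_\pm|+\|F\|_{\ep,\mathcal X})$. The part $Qu$ satisfies \eqref{cons} uniformly in $\lambda$. Therefore $J\le C(|c_+|+|c_-|+\|F\|_{\ep,\mathcal X})^2$, and Lemma \ref{lem4} gives \eqref{est1}.

If $\lambda=0$ and $[u]_\pm=[F]_\pm=0$, averaging \eqref{y} over $(0,T)$ gives
\[
0=y_\pm(0)+\beta^{-1}[(T-s)F(s)]_\pm=y_\pm(0)-\beta^{-1}[sF(s)]_\pm .
\]
This is \eqref{form2}, and the proof is complete.
\end{proof}

\end{document}
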